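\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qlb}{\overline{\Q}_{\ell}}
\newcommand{\Zlb}{\overline{\Z}_{\ell}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\res}[3]{\left(\frac{#1}{#2}\right)_{\!#3}}

\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nott}{Notation}
\newtheorem*{rems}{Remarks}

\title{Three divisors on $X_0(p)$ and the bad reduction\\ of elliptic curves with nonsplit Cartan image}
\author{Claude}
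\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve whose mod $p$ Galois image is the normalizer of a nonsplit Cartan subgroup. Studnia showed that, when a certain Rankin--Selberg $L$-value is nonzero, the conductor of any curve congruent to $E$ modulo $p$ is determined up to an explicit finite set of primes. His proofs go through the Jacobian of a Galois twist of $X(p)$. We give a short proof that uses only $X_0(p)$. The $p$-isogenies of $E$ fall into three classes, which define three divisors on $X_0(p)$ over an $\mathfrak{S}_3$-extension of $\Q$. We compare their $\ell$-adic logarithms on the Tate curve. The same computation bounds the denominator of the $j$-invariant.
\end{abstract}

\noindent\textbf{Keywords.} Elliptic curves, congruences, modular curves, Cartan subgroups, $L$-functions.

\section{Introduction}

\subsection{Background}

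Two elliptic curves over $\Q$ are \emph{congruent} modulo a prime $p$ if their $p$-torsion subgroups are isomorphic $G_{\Q}$-modules. According to the Frey--Mazur conjecture, congruent curves should be isogenous once $p$ is large. We consider curves for which $G_{\Q}$ acts on the $p$-torsion through the normalizer of a nonsplit Cartan subgroup. This is also the case left open in Serre's uniformity question \cite{Serre}.

\begin{nott}
Throughout, $p \geq 11$ is a prime with $p \equiv 2 \pmod 3$.
\begin{itemize}[noitemsep,label=$-$]
\item We identify $\F_p^2$ with $\F_{p^2}=\F_p(\sqrt{-3})$. The nonsplit Cartan subgroup $C$ is $\F_{p^2}^{\times}$ acting by multiplication. Its normalizer $N$ is generated by $C$ and $z \mapsto z^p$. The order of $N$ is prime to $p$, and the elements of $N \setminus C$ have trace zero, hence scalar square.
\item $C^n$ is the subgroup of $n$-th powers in $C$. One has $\F_p^{\times} \subset C^3$ and $N/C^3 \simeq \mathfrak{S}_3$.
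\item $E/\Q$ is an elliptic curve, with an identification $E[p] \simeq \F_{p^2}$ under which $G_{\Q}$ acts by a homomorphism $\rho: G_{\Q} \to N$. We write $N_{\rho}$ for the prime-to-$p$ Artin conductor of $\rho$, and $I_{\ell} \subset G_{\Q}$ for an inertia group at $\ell$.
\item $K$ and $M$ are the fixed fields of $\rho^{-1}(C)$ and $\rho^{-1}(C^3)$. The field $K$ is imaginary quadratic, since no element of $C$ has eigenvalues $1$ and $-1$.
\item $\psi$ is a character of $C$ of order $3$. We put $\chi=\psi\circ\rho_{|G_K}$ and $\tau=(\operatorname{Ind}_C^N\psi)\circ\rho=\operatorname{Ind}_K^{\Q}\chi$. For a newform $f$ of weight two, $L(f\otimes\tau,s)=L(f/K,\chi,s)$ has its centre at $s=1$.
\end{itemize}
\end{nott}

\begin{defi}[Studnia \cite{Thesis}]
For each of the three cosets $c \in C/C^3$, put
\[
B_c=\{b \in \F_p : 1+b\sqrt{-3} \in c\}, \qquad u_c=\sum_{b \in B_c} e^{2i\pi b/p}.
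\]
A prime $\ell \equiv \pm 1 \pmod p$ is \emph{exceptional} for $p$ if the three $u_c$ lie in a common prime ideal of $\Z[e^{2i\pi/p}]$ above $\ell$.
\end{defi}

Each $B_c$ is a nonempty proper subset of $\F_p$, so $u_c \neq 0$. Let $n_p$ be the least positive integer in the ideal generated by the $u_c$. Exceptional primes divide $n_p$.

\subsection{Existing work}

Studnia's thesis \cite{Thesis} leads up to a Diophantine result, which is Theorem 12 of its introduction (also Theorem 5.E). If $\rho$ is onto and $L(f\otimes\tau,1)\neq 0$ for a newform $f$ of weight two on $\Gamma_0(p)$, then a curve congruent to $E$ has conductor $p^2N_{\rho}$ times a product of exceptional primes.

The proof applies Mazur's method \cite{Mazur} to the twist of $X(p)$ that classifies the curves congruent to $E$. It first builds an integral model of this twist, with its Hecke correspondences, and decomposes the Tate module of the Jacobian. It then cuts out a quotient using Hecke operators and elements of $N$. This quotient is shown to have rank zero by means of the Euler system of Kings, Loeffler and Zerbes \cite{KLZ}, whose large image hypothesis has to be checked. Finally, the differentials of the quotient are expanded at every cusp. The later article \cite{Article} shortens several of these steps and keeps the same plan. It is the simplest earlier proof that we know.

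Like these proofs, ours quotes one theorem from the theory of Euler systems. It extends work of Bertolini and Darmon \cite{BD}, and we use it where \cite{Thesis,Article} use \cite{KLZ}. It concerns the ordinary quotient $A_f$ of $J_0(n)$ attached to a newform $f$, and involves neither $E$ nor any twisted curve.

\begin{known}[Nekov\'a\v{r} {\cite[Theorems A, A$'$]{Nekovar}}]\label{nekovar}
Let $f \in \mathcal{S}_2(\Gamma_0(n))$ be a newform without complex multiplication, with coefficient field $\Q(f)\subset\mathbb{R}$. Let $\chi$ be a ring class character of an imaginary quadratic field $K$, and let $M/K$ be the extension that it cuts out. If $L(f/K,\chi,1)\neq 0$, then $\chi$ and $\chi^{-1}$ do not occur in $(A_f(M)\otimes\Q)\otimes_{\Q(f)}\CC$.
\end{known}

\subsection{Statement of results}

\begin{theo}\label{main}
Assume that $\rho(G_{\Q})=N$ and that $L(f\otimes\tau,1)\neq 0$ for some newform $f \in \mathcal{S}_2(\Gamma_0(p))$. Let $E'/\Q$ be an elliptic curve congruent to $E$ modulo $p$.
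\begin{enumerate}[noitemsep,label=(\roman*)]
\item One has $\rho(I_p)=C^3$ and $p \equiv 2,5 \pmod 9$.
\item The denominator of $j(E')$ is $d^p$, where $d$ divides $n_p$ and every prime factor of $d$ is exceptional.
\item The conductor of $E'$ is $p^2N_{\rho}L$, where $L$ is the product of the primes of multiplicative reduction of $E'$. These primes are exceptional and do not divide $pN_{\rho}$.
\end{enumerate}
\end{theo}

Parts (i) and (iii) are Studnia's theorem. In (ii), the condition on the prime factors is in \cite[Theorem D]{Article}, and the divisibility $d \mid n_p$ adds a bound on their exponents.

We also recover the application \cite[Theorem 13]{Thesis}, in the range of primes reached in \cite[Theorem E]{Article}.

\begin{theo}\label{application}
Let $r=1$ if $p \equiv 5 \pmod 9$ and $r=2$ if $p \equiv 2 \pmod 9$. The curve $E_p: y^2=x^3-p^r$ satisfies the hypotheses of Theorem \ref{main}. Consequently, the conductor of a curve congruent to $E_p$ modulo $p$ is that of $E_p$ times a square-free product of exceptional primes.
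\end{theo}

\begin{rems}\leavevmode
\begin{itemize}[noitemsep,label=$-$]
\item The representation called $\rho$ in \cite{Thesis} is the contragredient of ours. This affects neither $\tau$, nor $N_{\rho}$, nor the images of $G_{\Q}$ and $I_p$.
\item In \cite[Theorem 5.E]{Thesis}, one assumes $p \geq 7$ and $\rho(I_p)=C^3$. Since $\det\rho(I_p)=\F_p^{\times}$, this forces $p\equiv 2 \pmod 3$, so our standing assumption on $p$ loses nothing.
\item The general results of \cite{Thesis} on twisted modular curves, their $L$-functions and large Galois images are neither used nor reproved here. We do not decide whether exceptional primes exist. By \cite{Article}, there are none for $p\equiv 2,5 \pmod 9$ with $11 \leq p \leq 10000$.
\end{itemize}
\end{rems}

\subsection{Outline of the proof}

The $p+1$ lines of $E[p]$ are points of $X_0(p)$. Sorting them by their class modulo cubes gives three divisors $D_c$, which $\Gal(M/K)$ permutes cyclically. By Theorem \ref{nekovar}, their differences are torsion in $A_f$, so the three divisors have the same $\ell$-adic logarithm. If $E$ has Tate parameter $q$ at $\ell$, the logarithm of $D_c$ is a series in $q^{1/p}$ with first coefficient $\pm u_c$. Hence the $u_c$ are congruent modulo $q^{1/p}$. Their sum is zero, so $\ell$ is exceptional.

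This argument fills Sections \ref{logarithm} and \ref{integrality}. It is an instance of Mazur's formal immersion argument \cite[\S 4]{Mazur}. We apply it to divisors, as Kamienny does in \cite{Kamienny}, and express it with logarithms, as in \cite{Coleman,Thesis}. Le Fourn and Lemos \cite{LFL} used Mazur's method in the neighbouring case where $\rho(G_{\Q})$ has index $3$ in $N$, that is, where one of the $D_c$ is rational. The discovery that newforms of level $p$ twisted by $\tau$ provide rank zero when $\rho$ is onto is Studnia's, as are the sums $u_c$.

Section \ref{local} collects standard local facts, and Section \ref{cm} proves Theorem \ref{application}.

\section{Local preliminaries}\label{local}

The lemmas of this section are known; see \cite[\S 1]{Serre}, \cite{Kraus} and \cite[Chapter 5]{Thesis}. We prove them for completeness. They do not require $\rho$ to be onto.

Let $v$ be the valuation on $\Qlb$ with $v(\ell)=1$. For $z \in \Qlb^{\times}$ with $v(z)>0$, let $T_z=\mathbb{G}_m/z^{\Z}$ be the Tate curve \cite[Chapter V]{AEC2}.

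\begin{lem}\label{tate}
If $j(E)$ is not integral at the prime $\ell$, then $\ell \equiv \pm 1 \pmod p$ and $p \mid v(j(E))$.
\end{lem}

\begin{proof}
Over $\Q_{\ell}$, the curve $E$ is the twist of some $T_q$ by a character $\eta$ with $\eta^2=1$, and $v(q)=-v(j(E))$. For $\sigma \in G_{\Q_{\ell}}$, the eigenvalues of $\rho(\sigma)$ are $\eta(\sigma)$ and $\eta(\sigma)\det\rho(\sigma)$. An element of $N$ with eigenvalues in $\F_p$ is scalar or has trace zero. So the cyclotomic character $\det\rho$ maps $G_{\Q_{\ell}}$ into $\{\pm 1\}$. This excludes $\ell=p$ and gives $\ell\equiv\pm 1 \pmod p$.

The field $\Q_{\ell}(T_q[p])$ contains a $p$-th root of $q$. Its degree divides $2|N|$, which is prime to $p$. Hence $p \mid v(q)$.
\end{proof}

\begin{lem}\label{conductor}
The prime-to-$p$ part of the conductor of $E$ is $N_{\rho}L$, where $L$ is the product of the primes of multiplicative reduction of $E$. The integer $L$ is prime to $pN_{\rho}$.
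\end{lem}

\begin{proof}
Lemma \ref{tate} shows that $p \nmid L$. Let $\ell \neq p$. The $p$-adic Tate module of $E$ and $E[p]$ have the same Swan conductor at $\ell$, so we only need to compare their $I_{\ell}$-invariants.

If the reduction is potentially good, then $I_{\ell}$ acts through a group of order dividing $24$, hence prime to $p$, and the invariants have the same rank. Otherwise $I_{\ell}$ acts by $\eta$ times a unipotent representation, with $\eta$ as above. If $\eta$ is ramified, neither module has invariants. If $\eta$ is unramified, the reduction is multiplicative and the conductor exponent of $E$ is $1$. In that case $\rho(I_{\ell})$ is a $p$-subgroup of $N$, so it is trivial.
\end{proof}

\begin{lem}\label{inertia}
If $\rho(I_p) \neq C$, then $\rho(I_p)=C^3$, $p \equiv 2,5 \pmod 9$, and $E$ has additive reduction at $p$.
\end{lem}

\begin{proof}
By Lemma \ref{tate}, $E$ has potentially good reduction at $p$. Let $U$ be the smallest extension of $\Q_p^{\mathrm{nr}}$ over which the reduction is good. Its degree $e$ lies in $\{1,2,3,4,6\}$ and divides $p^2-1$. Since $p \nmid |N|$, the representation $\rho$ is tame at $p$. Thus $\rho(I_p)$ has a generator $g$, the group $\rho(G_U)$ is generated by $g^e$, and $\det g$ generates $\F_p^{\times}$.

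Suppose that the reduction over $U$ is ordinary. Then $g^{2e} \in C$ has the eigenvalue $1$, so $g^{2e}=1$ and $p-1 \mid 2e$. This is impossible for our $p$, so the reduction is supersingular.

Normalize valuations by $U$. The Newton polygon of multiplication by $p$ in the formal group has vertices $(1,e)$, $(p^2,0)$, and possibly $(p,e_1)$ for an integer $0<e_1<e$ \cite[\S 1.10]{Serre}. A third vertex would give $p$-torsion points of valuation $e_1/(p^2-p)$, contradicting tameness. So the nonzero $p$-torsion points have valuation $e/(p^2-1)$, and the order of $g^e$ is a multiple of $(p^2-1)/e$.

If $g \notin C$, then $g^2$ is scalar. This gives $p+1 \leq e$ for even $e$ and $p+1 \leq 2e$ for odd $e$, both of which are false. Hence $\rho(I_p)=C^a$ for some $a \mid p^2-1$, and $C^{ae}=C^e$. In other words,
\[
\gcd(ae,\,p^2-1)=e.
\]
In particular $a \mid e$. Moreover $a$ is odd, because $\det C^a=\F_p^{\times}$. If $a \neq 1$, it follows that $a=3$ and $e \in \{3,6\}$. The reduction is then additive, and the displayed equality shows that $9 \nmid p^2-1$.
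\end{proof}

\begin{lem}\label{sign}
If $\rho(I_p)=C$, then $L(f\otimes\tau,1)=0$ for every newform $f \in \mathcal{S}_2(\Gamma_0(p))$.
\end{lem}

\begin{proof}
We compute the sign of the Rankin--Selberg functional equation with the rules of \cite[\S\S 3.4, 4.1]{Tate}. At a finite place $\ell$, the Weil--Deligne parameter of $f$ (normalized to have determinant one) restricts on the Weil group to $\mu\oplus\mu^{-1}$, with $\mu$ unramified. Its monodromy operator is nonzero only at $p$, where it does not affect the root number because $\tau^{I_p}=0$. Since $\tau$ is self-dual, the local root number at $\ell$ is $(\det\tau)_{\ell}(-1)$. The root number at infinity is $(-1)^{\dim\tau}=1$. By the product formula, the global sign is $(\det\tau)_{\infty}(-1)=-1$.
\end{proof}

\section{Reminder on $\ell$-adic logarithms}\label{logarithm}

Let $f=\sum a_nq^n \in \mathcal{S}_2(\Gamma_0(p))$ be a newform and $\pi: J_0(p) \to A_f$ the quotient map. The Atkin--Lehner involution $w$ acts on $A_f$ by a sign $\varepsilon$. Fix a prime $\ell \neq p$ and an embedding $\overline{\Q} \subset \Qlb$. The series
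\[
F(z)=\sum_{n \geq 1}\frac{a_n}{n}z^n
\]
converges when $v(z)>0$, since the $a_n$ are algebraic integers.

\begin{lem}\label{phi}
There is a homomorphism $\Phi$ from the group of divisors on $X_0(p)_{\Qlb}$ to $\Qlb$ such that:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item $\Phi(D)=0$ if $D$ has degree zero and $\pi(D)$ is torsion;
\item $\Phi(T_z,\mu_p)=F(z)$ and $\Phi(T_{z^p},\langle z\rangle)=\varepsilon F(z)$ for every $z \in \Qlb^{\times}$ with $v(z)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi: X_0(p) \to A_f$ be the map $x \mapsto \pi(x-\infty)$. It extends to the smooth models over $\Z_{\ell}$. There is an invariant differential $\omega$ on $A_f$ over $\Qlb$ with $\phi^*\omega=f(q)\,dq/q$. The formal primitive of $\omega$ defines a homomorphism from the kernel of reduction of $A_f(\Qlb)$ to $\Qlb$. Every point has a nonzero multiple in this kernel, so the homomorphism extends uniquely to $\log_{\omega}: A_f(\Qlb) \to \Qlb$. Put $\Phi(x)=\log_{\omega}\phi(x)$ on points and extend by linearity. Then (a) is clear.

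The Tate curve with its subgroup $\mu_p$ identifies the formal completion of $X_0(p)_{\Z_{\ell}}$ along $\infty$ with $\operatorname{Spf}\Z_{\ell}[[q]]$ \cite[VII]{DR}. In formal coordinates on $A_f$, the map $\phi$ is given there by series in $q\Z_{\ell}[[q]]$. So $\Phi(T_z,\mu_p)$ is a power series in $z$, without constant term, whose differential is $f(z)\,dz/z$. This series is $F(z)$.

For any point $x$, the action of $w$ on $x-\infty$ gives $\Phi(wx)-\Phi(0)=\varepsilon\Phi(x)$. Here $\Phi(0)=0$, because $(p-1)(0-\infty)$ is the divisor of $\Delta(q)/\Delta(q^p)$. Finally, the $p$-th power map is an isogeny $T_z \to T_{z^p}$ with kernel $\mu_p$, and it sends $T_z[p]$ onto $\langle z\rangle$. Hence $w(T_z,\mu_p)=(T_{z^p},\langle z\rangle)$, which gives the second formula.
\end{proof}

\section{Integrality of the $j$-invariant}\label{integrality}

Since $\F_p^{\times}\subset C^3$, the nonzero vectors of a line $\Lambda \subset E[p]=\F_{p^2}$ lie in a single coset of $C^3$. For $c \in C/C^3$, define a divisor of degree $(p+1)/3$ on $X_0(p)$ by
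\[
D_c=\sum_{\Lambda\setminus\{0\}\,\subset\, c}(E,\Lambda).
\]

\begin{prop}\label{torsion}
Assume that $\rho(G_{\Q})=N$, and let $f \in \mathcal{S}_2(\Gamma_0(p))$ be a newform with $L(f\otimes\tau,1)\neq 0$. Then $\pi(D_c-D_{c'})$ is torsion for all $c,c'$.
\end{prop}

\begin{proof}
An element $\sigma \in G_{\Q}$ sends $(E,\Lambda)$ to $(E,\rho(\sigma)\Lambda)$. So the three points $\pi\bigl(D_c-\frac{p+1}{3}\infty\bigr)$ lie in $A_f(M)$, and $\Gal(M/K)\simeq C/C^3$ permutes them cyclically.

The field $M$ is dihedral over $\Q$, so $\chi$ is a ring class character \cite[Theorem 9.18]{Cox}. The form $f$ has no complex multiplication, since $A_f$ has toric reduction at $p$. The only nontrivial characters of $\Gal(M/K)$ are $\chi^{\pm 1}$. By Theorem \ref{nekovar}, this group therefore acts trivially on $A_f(M)\otimes\Q$, and the three points have the same image there.
\end{proof}

\begin{prop}\label{key}
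Keep the assumptions of Proposition \ref{torsion}. Let $\ell$ be a prime at which $j(E)$ has valuation $-pk<0$. Then there is a prime ideal $\lambda$ of $\Z[e^{2i\pi/p}]$ above $\ell$ such that the three $u_c$ lie in $\lambda^k$.
\end{prop}

\begin{proof}
By Lemma \ref{tate}, $k$ is an integer, $\ell \neq p$ and $\ell>3$. Identify $E$ with $T_q$ over $\Qlb$. Then $E[p]$ has a basis $(t,\zeta)$, where $t^p=q$ and $\zeta$ is a primitive $p$-th root of unity. One has $v(t)=k$.

\smallskip
\emph{Step 1: Choice of coordinates.} Composing the identification $E[p]\simeq\F_{p^2}$ with an element of $C$ only permutes the $D_c$. So we may assume that $\zeta$ corresponds to $\sqrt{-3}$. After multiplying $t$ by a power of $\zeta$, the point $t$ corresponds to some $a \in \F_p^{\times}$. Replace $\zeta$ by $\zeta^a$ and divide the identification by $a$. Now $\zeta^bt$ corresponds to $1+b\sqrt{-3}$ for every $b \in \F_p$. Therefore
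\[
D_c=\sum_{b \in B_c}\bigl(T_q,\langle\zeta^bt\rangle\bigr)+\delta_c\,(T_q,\mu_p), \qquad \text{with } \delta_c \in \{0,1\}.
\]

\emph{Step 2: The first coefficient.} Let $\iota: \Z[e^{2i\pi/p}] \to \Zlb$ be the embedding that sends $e^{2i\pi/p}$ to $\zeta$. For $n \geq 2$, we have $v(n)\leq n-2$ because $\ell$ is odd, so $v(t^n/n)\geq 2k$. Lemma \ref{phi}(b) gives
\[
\Phi(D_c)=\varepsilon\sum_{b \in B_c}F(\zeta^bt)+\delta_cF(t^p)\equiv\varepsilon\,\iota(u_c)\,t \pmod{t^2\Zlb}.
\]

\emph{Step 3: Conclusion.} By Proposition \ref{torsion} and Lemma \ref{phi}(a), $\Phi(D_c)$ does not depend on $c$. So the three $\iota(u_c)$ are congruent modulo $t$. Their sum is $\sum_{b \in \F_p}\zeta^b=0$, and $\ell \neq 3$, so each of them is divisible by $t$. Let $\lambda$ be the inverse image under $\iota$ of the maximal ideal. It is unramified over $\ell$, so $v\circ\iota$ is the $\lambda$-adic valuation, and $u_c \in \lambda^k$.
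\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses depend only on $\rho$, so we may assume that $E'=E$. By Lemma \ref{sign}, $\rho(I_p)\neq C$. Lemma \ref{inertia} then gives (i). It also shows that $E$ has additive reduction at $p$, so its conductor exponent there is $2$.

By Lemma \ref{tate}, the denominator of $j(E)$ is of the form $d^p$, and the prime factors of $d$ are congruent to $\pm 1$ modulo $p$. Suppose that $\ell^k$ exactly divides $d$, with $k \geq 1$. Proposition \ref{key} shows that $\ell$ is exceptional and that $n_p \in \lambda^k\cap\Z=\ell^k\Z$. This proves (ii).

Primes of multiplicative reduction divide $d$, so (iii) follows from Lemma \ref{conductor}.
\end{proof}

\section{Consequences for the curves $y^2=x^3-p^r$}\label{cm}

We now prove Theorem \ref{application}. As in \cite[Theorem C]{Article}, the non-vanishing comes from Gross's special value formula, in the form given by Cai, Shu and Tian. We state it through Deuring's correspondence between ideal classes of a maximal quaternion order and supersingular curves \cite[\S\S 2--3]{Gross}.

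\begin{known}[Gross \cite{Gross}; Cai--Shu--Tian {\cite[Theorem 1.2]{CST}}]\label{gross}
Let $K$ be an imaginary quadratic field in which $p$ is inert, and $\OO\subset K$ an order of conductor prime to $p$. Let $\chi$ be a nontrivial primitive character of $\operatorname{Pic}(\OO)$. For $\mathfrak{a}\in\operatorname{Pic}(\OO)$, let $x_{\mathfrak{a}}$ be the reduction of $j(\CC/\mathfrak{a})$ modulo a fixed prime of $\overline{\Q}$ above $p$.

The space of complex divisors of degree zero on the set of supersingular $j$-invariants is a direct sum of Hecke eigenlines, indexed by the newforms $f \in \mathcal{S}_2(\Gamma_0(p))$. One has $L(f/K,\chi,1)\neq 0$ if and only if $\sum_{\mathfrak{a}}\chi^{-1}(\mathfrak{a})[x_{\mathfrak{a}}]$ has a nonzero $f$-component.
\end{known}

Take $E=E_p$ and $K=\Q(\sqrt{-3})$. Then $E[p]$ is free of rank one over $\OO_K/p\simeq\F_{p^2}$, so $\rho$ takes values in $N$ and $\rho^{-1}(C)=G_K$.

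\begin{lem}\label{field}
One has $M=K(\sqrt[3]{2})$ and $\rho(G_{\Q})=N$.
\end{lem}

\begin{proof}
Let $\varpi\equiv 2\pmod 3$ be a prime of $\OO_K$ of degree one. The Frobenius at $\varpi$ acts on $E[p]$ as multiplication by $-\res{-4p^r}{\varpi}{6}^{-1}\varpi$ \cite[Example II.10.6]{AEC2}. Take for $\psi$ the cubic residue symbol modulo $p$, which is given by raising to the power $(p^2-1)/3$. This exponent is congruent to $2r$ modulo $6$. By cubic reciprocity and $r^2\equiv 1\pmod 3$,
\[
\chi(\mathrm{Frob}_{\varpi})=\res{4p^r}{\varpi}{3}^{-r}\res{\varpi}{p}{3}=\res{4}{\varpi}{3}^{-r}\res{p}{\varpi}{3}^{1-r^2}=\res{2}{\varpi}{3}^{r}.
\]
Chebotarev's theorem gives $M=K(\sqrt[3]{2})$. So $\rho(G_{\Q})$ surjects onto $N/C^3$. It contains $C^3$ by Lemma \ref{inertia}, hence equals $N$.
\end{proof}

The field $K(\sqrt[3]{2})$ is the ring class field of $\OO=\Z[\sqrt{-27}]$ \cite[Proposition 9.5]{Cox}. This order has conductor $6$ and class number $3$. The larger orders have class number $1$, so $\chi$ is primitive.

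\begin{lem}\label{distinct}
The three $j$-invariants with complex multiplication by $\OO$ are not all congruent modulo a prime of $\overline{\Q}$ above $p$.
\end{lem}

\begin{proof}
Each of the three curves is $2$-isogenous to the curve with complex multiplication by the order of conductor $3$, whose invariant is $j_0=-2^{15}\cdot 3\cdot 5^3$ \cite[\S 12]{Cox}. By the usual parametrization of $X_0(2)$, the three invariants are
\[
j_i=\frac{(h_i+16)^3}{h_i}, \qquad\text{where } h_1,h_2,h_3 \text{ are the roots of } P(h)=(h+256)^3-j_0h^2.
\]
The $h_i$ are units above $p$. We reduce to $\overline{\F}_p$ and suppose that $j_1=j_2=j_3=J$.

If the $h_i$ are distinct, then $P(h)=(h+16)^3-Jh$, since these monic cubics have the same roots. The constant terms give $p \mid 2^{12}-1=3^2\cdot 5\cdot 7\cdot 13$, which is false.

Otherwise $P$ has a multiple root. The derivative of $(h+256)^3/h^2$ is $(h+256)^2(h-512)/h^3$, and $j_0\neq 0$, so this root is $512$. Then $P(h)=(h+64)(h-512)^2$, and the $j_i$ take the values $12^3$ and $66^3$. These differ by $2^3\cdot 3^6\cdot 7^2$, which is not divisible by $p$. This is again a contradiction.
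\end{proof}

\begin{proof}[Proof of Theorem \ref{application}]
By Lemma \ref{field}, $\rho$ is onto. The divisor in Theorem \ref{gross} has three terms, whose coefficients are the three cube roots of unity. It can vanish only if the three $x_{\mathfrak{a}}$ coincide, which Lemma \ref{distinct} rules out. So $L(f\otimes\tau,1)\neq 0$ for some $f$, and Theorem \ref{main} applies. Since $j(E_p)=0$, part (iii) shows that $E_p$ itself has conductor $p^2N_{\rho}$. The last assertion is then part (iii) for an arbitrary curve congruent to $E_p$.
\end{proof}

\end{document}
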